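\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\les}{\lesssim}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[Fluctuations under minimal assumptions]{Fluctuations in one dimensional stochastic homogenization under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

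\begin{document}

\begin{abstract}
We study the heat equation on the line with a stationary ergodic conductivity, assuming only that its harmonic mean is positive. We show that the homogenization error is, to leading order and uniformly in space, an explicit linear functional of the corrector. When both are normalized by the mean size of the corrector, the error satisfies a functional limit theorem if and only if the corrector does. This strengthens a central limit theorem of Gu, removes its smoothness, ellipticity and mixing assumptions, and extends it to the heat kernel and to non-Gaussian limits. Under finite range dependence we obtain the optimal rate in the central limit theorem and a law of the iterated logarithm. The proofs rest on a deterministic expansion of the heat kernel to all orders.
\end{abstract}

\maketitle

\section{Introduction}

We consider the parabolic equation
\begin{equation}
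\partial_t u_\eps=\frac12\partial_x\Big(\tilde a(\frac x\eps,\omega)\partial_xu_\eps\Big),\qquad t>0,\ x\in\R,
\label{eq:main}
\end{equation}
with $u_\eps(0,\cdot)=f$, where $\tilde a$ is a positive, stationary and ergodic random field. As $\eps\to0$, its solution converges to that of
\begin{equation}
\partial_tu_{\hom}=\frac12\bar a\,\partial_x^2u_{\hom},\qquad \bar a^{-1}=\E\{\tilde a^{-1}\}.
\end{equation}

The fluctuations around this limit were found by Gu \cite{Gu}. Suppose that $\tilde a$ is bounded above and below, has two bounded derivatives and has a finite range of dependence, and that $f\in\cC_c^\infty(\R)$. His theorem states that $\eps^{-1/2}(u_\eps-u_{\hom})$ converges to the solution of
\begin{equation}
\partial_tv=\frac12\bar a\,\partial_x^2v-\frac12\bar a\,\partial_x(\partial_xu_{\hom}\dot\W),\qquad v(0,\cdot)=0,
\label{eq:spde}
\end{equation}
where the Brownian motion $\W$ is the scaling limit of the corrector. The convergence holds for finite dimensional distributions and for spatial averages.

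Most related work concerns elliptic equations. On an interval the solution is explicit, and both Gaussian and non-Gaussian limits are known \cite{BP,BGMP,GB,LNZH}; log-normal coefficients are treated in \cite{GQ}. In higher dimensions, Gaussian fluctuations were established in \cite{GM,AKM}. Duerinckx, Gloria and Otto \cite{DGO} showed that fluctuations have a \emph{pathwise} structure: averages of all solutions are close in probability to linear functionals of one random field. This theory now covers higher orders \cite{DO}, strongly correlated Gaussian fields \cite{DFG} and log-normal coefficients \cite{CGQ}. It relies on quantitative assumptions on the law of the coefficients, such as independence or an underlying Gaussian structure. We return to \eqref{eq:main}, which has no explicit solution, to answer three questions.

(i) Which assumptions on the environment are needed? We prove the pathwise structure for every stationary ergodic field with $\E\{\tilde a^{-1}\}<\infty$, that is, whenever $\bar a>0$. No mixing, regularity or upper bound is required. When $\bar a=0$ the diffusive scaling itself breaks down \cite{KaKe}. The limit equation is always \eqref{eq:spde}, but the noise may now be fractional, Hermite or stable.

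(ii) In what sense do the fluctuations converge? We prove locally uniform convergence in $(t,x)$. The initial datum may be a measure, so the heat kernel is included. The invariance principle for the corrector, which is our hypothesis for this, is also necessary.

(iii) How fast is the convergence? Under assumptions weaker than those of \cite{Gu}, we show that the Wasserstein distance to the Gaussian limit is $O(\sqrt\eps)$ and that this order is optimal. We also find the almost sure size of $u_\eps-u_{\hom}$, with the exact constant.

\medskip

The proof in \cite{Gu} uses a martingale decomposition of the diffusion in random environment. Our main estimate is deterministic. It has been known since Stone \cite{Sto} that a one dimensional diffusion depends continuously on its scale function and speed measure. We show that the heat kernel has a Taylor expansion to every order in the scale function, in a weighted \emph{uniform} norm. The ergodic theorem alone makes the rescaled corrector small in this norm. The tools are classical: the Weyl solutions of a string \cite{KK} and their Riccati equation, which was used for random media in \cite{FL}. Expanding in the fluctuations of $\tilde a^{-1}$ goes back to Zwanzig \cite{Zw} and to Denteneer and Ernst \cite{DE}, who derived formal series for averaged quantities. What we add is a remainder bound that holds in each environment and involves only the primitive of $\tilde a^{-1}$. The method is specific to one dimension. It also gives the optimal rate in the quenched local limit theorem for the Bouchaud trap model, a question raised in \cite{ACK}.

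\medskip

We use the following notation. The density of $N(0,t)$ is $q_t$, and
\[
\br x=1+|x|,\qquad \|h\|=\sup_{x\in\R}\frac{|h(x)-h(0)|}{\br x}.
\]
We write $a\les b$ if $a\le Cb$, where $C$ does not depend on $\eps$ or on the realization of the coefficient. We write $X_\eps=O_\P(b_\eps)$ if $X_\eps/b_\eps$ is bounded in probability as $\eps\to0$. Convergence in law is denoted by $\Rightarrow$, and spaces of continuous functions carry the locally uniform topology.

Section~\ref{s:re} states the results. The deterministic expansion is proved in Section~\ref{s:err}, and the limit theorems in Section~\ref{s:wc}. Section~\ref{s:dis} contains examples and the application to the trap model. Three technical lemmas are in Appendix~\ref{s:lem}.

\section{Setup and main results}
\label{s:re}

Our standing assumption is that $\tilde a:\R\times\Omega\to(0,\infty)$ is jointly measurable, stationary and ergodic, with $\E\{\tilde a^{-1}\}<\infty$. The initial datum $f$ is a finite signed measure with compact support. Solutions are defined through the heat kernel, see Section~\ref{s:det}.

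The corrector and its rescaled version are
\[
\tilde\phi(x)=\bar a\int_0^x\tilde V(y)dy,\qquad \tilde V=\frac1{\tilde a}-\frac1{\bar a},\qquad h_\eps(x)=\eps\tilde\phi(\frac x\eps).
\]
Given positive numbers $\delta_\eps\to0$, we set
\[
\W_\eps=\frac{h_\eps}{\delta_\eps},\qquad v_\eps=\frac{u_\eps-u_{\hom}}{\delta_\eps}.
\]
We call $\delta_\eps$ \emph{admissible} if
\begin{equation}
\sup_{0<\eps<1}\ \sup_{0\le x\le1}\E\{|\W_\eps(x)|\}<\infty.
\label{eq:adm}
\end{equation}
This places no restriction on the environment. Indeed, $\sup_{0\le x\le1}\E\{|h_\eps(x)|\}$ tends to zero by the ergodic theorem, and it is an admissible choice unless $\tilde a$ is constant. Since $\W_\eps$ has stationary increments, \eqref{eq:adm} implies $\E\{|\W_\eps(x)|\}\les\br x$ on $\R$.

Next we define the solution of \eqref{eq:spde} for a general noise. For a function $w$ and $x\le y$, let
\begin{equation}
\begin{aligned}
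p^{(1)}_t[w](x,y)={}&q_t'(y-x)\big(w(y)-w(x)\big)\\
&+\int_0^\infty q_t''(y-x+2s)\big(w(y+s)-w(x-s)\big)ds.
\end{aligned}
\label{eq:p1}
\end{equation}
We extend this kernel symmetrically in $(x,y)$ and put
\[
\cL w(t,x)=\int_\R p^{(1)}_{\bar at}[w](x,y)f(dy).
\]
An integration by parts gives $\cL w(t,x)=\int_\R K(t,x,z)dw(z)$, where for a.e.\ $z$
\begin{equation}
\begin{aligned}
K(t,x,z)&=-\frac12\int_\R\sgn\big((z-x)(z-y)\big)\,q'_{\bar at}(|z-x|+|z-y|)f(dy)\\
&=-\frac{\bar a}2\int_0^tq'_{\bar a(t-s)}(x-z)\,\partial_zu_{\hom}(s,z)ds.
\end{aligned}
\label{eq:K}
\end{equation}
The two expressions have the same Laplace transform in $t$, because
\begin{equation}
\frac12\int_0^\infty e^{-k^2t/2}q_t(x)dt=\frac{e^{-k|x|}}{2k},\qquad k>0.
\label{eq:lap}
\end{equation}
Thus $\cL\W$ is the mild solution of \eqref{eq:spde}, written so that $\W$ is not differentiated. The first line of \eqref{eq:p1} contains the term $\W\partial_xu_{\hom}$ of the two scale expansion.

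Finally, let $\cX$ be the space $\cC((0,\infty)\times\R)\cap\cC((0,\infty);L^1(\R))$, with both topologies.

\begin{thm}\label{t:main}
Under the standing assumption, the following hold.

(i) If $\delta_\eps$ is admissible, then for all $0<t_0<t_1$ and $M\ge1$,
\[
\sup_{t\in[t_0,t_1]}\ \sup_{x\in\R}\ \br x^M\,|v_\eps(t,x)-\cL\W_\eps(t,x)|=O_\P(\delta_\eps^{1/2}).
\]

(ii) Suppose that the random variables in \eqref{eq:adm} are uniformly integrable, and that the finite dimensional distributions of $\W_\eps$ converge to those of a measurable process $\W$. Then any finite family of values $v_\eps(t,x)$ and averages $\int v_\eps(t,x)g(x)dx$, with $t>0$ and $g\in\cC_c^\infty(\R)$, converges jointly in law to the same family for $\cL\W$.

(iii) If $\delta_\eps$ is admissible and $\W_\eps\Rightarrow\W$ in $\cC(\R)$, then $v_\eps\Rightarrow\cL\W$ in $\cX$. If $f$ is moreover a Lipschitz function, the convergence also holds in $\cC([0,\infty)\times\R)$.

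(iv) Conversely, let $\delta_\eps\to0$ be arbitrary. If $v_\eps$ converges in law in $\cX$ for one initial datum $f\neq0$, then $\W_\eps$ converges in law in $\cC(\R)$.
\end{thm}

We say that $\tilde a$ has unit range of dependence if its restrictions to any two sets at distance at least $1$ are independent. If in addition $\E\{\tilde a^{-2}\}<\infty$, then $\E\{\tilde\phi(x)^2\}\les|x|$, so $\delta_\eps=\sqrt\eps$ is admissible. By the classical invariance principle \cite{Bil}, $\W_\eps\Rightarrow\sigma B$, where $B$ is a two-sided standard Brownian motion and
\[
\sigma^2=\bar a^2\int_\R R(x)dx,\qquad R(x)=\E\{\tilde V(0)\tilde V(x)\}.
\]
Hence part (iii) contains the theorem of \cite{Gu}. In this setting we can be more precise. Let $d_W$ be the $1$-Wasserstein distance.

\begin{thm}\label{t:rate}
Assume that $\tilde a$ has unit range of dependence, that $\E\{\tilde a^{-4}\}<\infty$, and that $f$ is a bounded measurable function with compact support. Fix $t>0$ and $x\in\R$, and let $\delta_\eps=\sqrt\eps$ and $\varsigma=\sigma\|K(t,x,\cdot)\|_{L^2(\R)}$. Then
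\begin{equation}
d_W\big(v_\eps(t,x),N(0,\varsigma^2)\big)\les\sqrt\eps,
\label{eq:rate}
\end{equation}
and
\begin{equation}
\lim_{\eps\to0}\frac{\E\{v_\eps(t,x)\}}{\sqrt\eps}=\frac{\sigma^2}4\int_\R\partial_y\big(|y|q'_{\bar at}(y)\big)f(x+y)dy.
\label{eq:bias}
\end{equation}
In particular, \eqref{eq:rate} is optimal whenever the limit in \eqref{eq:bias} is not zero. If $\sigma>0$, then almost surely, for either sign,
\begin{equation}
\limsup_{\eps\to0}\frac{\pm(u_\eps-u_{\hom})(t,x)}{\sqrt{2\eps\log\log(1/\eps)}}=\varsigma.
\label{eq:lil}
\end{equation}
\end{thm}

Formula \eqref{eq:bias} is a continuum form of the long time correction to the diffusion coefficient predicted in \cite{Zw,DE}.

\subsection{A deterministic expansion of the heat kernel}\label{s:det}

By a linear change of time, we assume in all proofs that $\bar a=1$. Let $r>0$ be locally integrable, with infinite integral on both half-lines, and let
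\[
h(x)=\int_0^x(r(y)-1)dy.
\]
Equation \eqref{eq:main} corresponds to $r=1/\tilde a(\cdot/\eps)$ and $h=h_\eps$.

We recall some standard facts \cite[Chapter 4]{IM}. The operator $\frac12\partial_xr^{-1}\partial_x$ is in the limit point case at $\pm\infty$, since constants are not square integrable. Its self-adjoint realization in $L^2(\R)$ has the form $\frac12\int r^{-1}|u'|^2$. It generates the recurrent diffusion with scale function $x+h(x)$ and Lebesgue speed measure. The transition density $p_t(x,y)$ is symmetric, jointly continuous for $t>0$, and has total mass one. The solution with datum $f$ is $\int p_t(x,y)f(dy)$.

We measure the size of $h$ near $x$, at the scale $\sqrt t$, by
\[
\eta_t(x)=\sup_{y\in\R}\frac{|h(y)-h(x)|}{\sqrt t+|y-x|},\qquad
\theta_t(x)=\frac1t\int_\R\frac{|h(y)-h(x)|}{\br{(y-x)/\sqrt t}^3}dy.
\]

\begin{thm}\label{t:det}
There are kernels $p^{(n)}_t[h](x,y)$, $n\ge0$, which are homogeneous polynomials of degree $n$ in $h$, with $p_t^{(0)}=q_t(x-y)$ and $p_t^{(1)}$ given by \eqref{eq:p1}, such that the following holds. For all integers $N,M\ge1$ there are $\eta_0\in(0,\frac14]$ and $C<\infty$, depending only on $N$ and $M$, such that if $\eta_t(x)\le\eta_0$, then for all $y\in\R$
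\begin{equation}
\Big|p_t(x,y)-\sum_{n<N}p^{(n)}_t[h](x,y)\Big|\le C\eta_t(x)^Ng_t(y-x).
\label{eq:exp}
\end{equation}
Here $g_t(z)=t^{-1/2}\br{z/\sqrt t}^{-M}$. Without any smallness condition, we have $|p_t^{(n)}[h](x,y)|\le C\eta_t(x)^ng_t(y-x)$ for $n\le N$, and
\begin{equation}
\begin{aligned}
|p^{(1)}_t[h](x,y)|&\le C\big(\theta_t(x)+t^{-1/2}|h(y)-h(x)|\big)g_t(y-x),\\
|p^{(2)}_t[h](x,y)|&\le C\eta_t(x)\theta_t(x)g_t(y-x).
\end{aligned}
\label{eq:ref}
\end{equation}
\end{thm}

The constants involve no upper or lower bound on $r$. Since $\|h_\eps\|\to0$ almost surely by the ergodic theorem, \eqref{eq:exp} is an asymptotic expansion to all orders in almost every environment. We do not claim that the series converges.

\section{Riccati equation and error decomposition}
\label{s:err}

We expand the Green function and then invert the Laplace transform. In this section
\[
k\in\mathbb C,\qquad\kappa:=|k|\ge1,\qquad|\arg k|\le\pi/3,
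\]
so that $\Re k\ge\kappa/2$. Implicit constants do not depend on $k$, on $h$ or on the space variables.

\subsection{Analysis on a half-line}

We allow a general Radon measure $\mu$ on $(0,\infty)$ in place of $r\,dx$, as this will be needed in Section~\ref{s:trap}. Let $h(x)=\mu((0,x])-x$ and assume that
\[
|h(x)|\le\eta\br x\quad\text{for }x\ge0,\qquad\eta\le\tfrac12.
\]
In particular $\mu$ has infinite mass.

Consider the Hilbert space of locally absolutely continuous functions $\psi$ on $[0,\infty)$ with $\int|\psi'|^2dx+\int|\psi|^2d\mu<\infty$. It has a unique element $J$ such that
\begin{equation}
\int_0^\infty J'\bar\psi'dx+k^2\int_{(0,\infty)}J\bar\psi\,d\mu=\bar\psi(0)\qquad\text{for all }\psi.
\label{eq:LM}
\end{equation}
This follows from the Lax--Milgram lemma, since the form is coercive after multiplication by $\bar k$. Let $U$ be the right-continuous version of $k^{-2}J'$. Then
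\[
dU=J\,d\mu,\qquad dJ=k^2U\,dx,\qquad k^2U(0)=-1.
\]
If $\mu=r\,dx$, then $U$ solves $(r^{-1}U')'=k^2U$ and $J$ is its flux.

We test \eqref{eq:LM} with $J$ and use $d(U\bar J)=\bar k^2|U|^2dx+|J|^2d\mu$. This gives, for all $x\ge0$,
\begin{equation}
-U(x)\bar J(x)=\bar k^2\int_x^\infty|U|^2dy+\int_{(x,\infty)}|J|^2d\mu.
\label{eq:weyl}
\end{equation}
The energy
\[
\cE(x)=\kappa^2\int_x^\infty|U|^2dy+\int_{(x,\infty)}|J|^2d\mu
\]
is positive. Otherwise $J$ would vanish on $[x,\infty)$, hence everywhere by Gronwall's lemma, contradicting $U(0)\neq0$. Multiplying \eqref{eq:weyl} by $k$ and taking real parts, we see that $U$ and $J$ never vanish. We also see that $Z:=-kU/J$ satisfies
\begin{equation}
\frac\kappa2\cE\le|J|^2\,\Re Z\le|J|^2|Z|\le\kappa\cE.
\label{eq:en}
\end{equation}
Differentiation gives
\begin{equation}
dZ=-k\,d\mu+kZ^2dx,\qquad J(y)=J(0)\exp\Big(-k\int_0^yZ\,dx\Big).
\label{eq:ric}
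\end{equation}

For $h=0$ we have $Z=1$, so we expand $\zeta:=Z-1$. Define
\begin{equation}
\zeta_1(x)=2k^2\int_x^\infty e^{-2k(y-x)}\big(h(y)-h(x)\big)dy=k\int_{(x,\infty)}e^{-2k(y-x)}dh(y),
\label{eq:z1}
\end{equation}
and, for $n\ge2$,
\[
\zeta_n=\sum_{i=1}^{n-1}Q(\zeta_i\zeta_{n-i}),\qquad Q\psi(x)=-k\int_x^\infty e^{-2k(y-x)}\psi(y)dy.
\]
Thus $\zeta_n$ is a homogeneous polynomial of degree $n$ in $h$. We need two estimates.

\begin{lem}\label{l:ric}
For all $n,N\ge1$ and $x\ge0$,
\[
|\zeta_n(x)|\le C_n(\eta\kappa^2\br x^2)^n,\qquad\Big|\zeta(x)-\sum_{1\le n<N}\zeta_n(x)\Big|\le C_N(\eta\kappa^2\br x^2)^N.
\]
\end{lem}

\begin{lem}\label{l:dec}
For every $L\ge1$ there is $\eta_0>0$ such that, if $\eta\le\eta_0$, then $\cE(y)\le C_L\br y^{-2L}\cE(0)$ for all $y\ge0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:ric}]
The main case is $N=1$. By \eqref{eq:en},
\[
\int_x^\infty|U|^2dy\le2\kappa^{-3}|J(x)|^2|Z(x)|.
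\]
Since $J'=k^2U$, the Cauchy--Schwarz inequality gives
\[
|J(y)|\le|J(x)|\Big(1+\sqrt{2\kappa(y-x)|Z(x)|}\Big),\qquad y\ge x.
\]
We have $\zeta J=-(kU+J)$ and $d\big(e^{-ky}(kU+J)\big)=ke^{-ky}J\,dh$. Integrating over $(x,\infty)$, and then by parts, we obtain
\[
\begin{aligned}
\zeta(x)J(x)&=k\int_{(x,\infty)}e^{-k(y-x)}J(y)\,dh(y)\\
&=k^2\int_x^\infty e^{-k(y-x)}\big(h(y)-h(x)\big)\big(J(y)-kU(y)\big)dy.
\end{aligned}
\]
The boundary terms at infinity vanish along a sequence, by the two preceding bounds. Now $|h(y)-h(x)|\le2\eta\br x\br{\kappa(y-x)}$. We use the pointwise bound for $J$ and the Cauchy--Schwarz inequality for $U$, and divide by $|J(x)|$. The result is
\[
|\zeta(x)|\les\eta\kappa\br x\big(1+|Z(x)|^{1/2}\big)\les\eta\kappa\br x\big(1+|\zeta(x)|^{1/2}\big).
\]
By Young's inequality, $|\zeta(x)|\les\eta\kappa\br x+(\eta\kappa\br x)^2\les\eta\kappa^2\br x^2$.

If $|\psi|\le\br\cdot^m$, then $|Q\psi|\le C_m\br\cdot^m$. Together with $|\zeta_1(x)|\les\eta\kappa\br x$, this gives the bound on $\zeta_n$ by induction. By \eqref{eq:ric}, $d\zeta=-k\,dh+(2k\zeta+k\zeta^2)dx$. Since $\zeta$ grows at most polynomially, it follows that $\zeta=\zeta_1+Q(\zeta^2)$. Hence the remainders $\rho_N=\zeta-\sum_{1\le n<N}\zeta_n$ satisfy
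\[
\rho_N=Q\Big(\rho_{N-1}\zeta+\sum_{i=1}^{N-2}\zeta_i\rho_{N-i}\Big),\qquad N\ge2,
\]
and induction on $N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dec}]
Take $0\le x<x'$ and set $\ell=x'-x$, $m=\mu((x,x'])$ and $D=\cE(x)-\cE(x')$. Suppose that $\ell m\ge1$. There are $z,z'\in(x,x']$ with $|U(z)|^2\le D/(\kappa^2\ell)$ and $|J(z')|^2\le D/m$. Also $|J(z)-J(z')|\le\kappa\sqrt{\ell D}$. By \eqref{eq:en},
\[
\cE(x')\le\cE(z)\le2|U(z)J(z)|\le2D\Big(\frac1{\kappa\sqrt{\ell m}}+1\Big)\le4D.
\]
Therefore $\cE(x')\le\frac45\cE(x)$.

Choose $\vartheta\in(0,1)$ with $(1+\vartheta)^{2L}\le\frac54$, and put $\eta_0=\vartheta/6$ and $x_i=(1+\vartheta)^i-1$. The interval $(x_i,x_{i+1}]$ has length $\ell=\vartheta\br{x_i}$ and mass $m\ge\ell-3\eta\br{x_i}\ge\ell/2$. So $\ell m\ge1$ for all $i\ge i_0(L)$, and $\cE(x_i)\le C_L\br{x_i}^{-2L}\cE(0)$. Since $\cE$ is nonincreasing, the lemma follows.
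\end{proof}

\subsection{Proof of Theorem~\ref{t:det}}

Replacing $h$ by $t^{-1/2}(h(x+\sqrt t\,\cdot)-h(x))$ reduces the theorem to $t=1$ and $x=0$. Replacing $h$ by $\check h(z)=-h(-z)$ reduces it further to $y\ge0$. We define the kernels in this case, and extend them by the same transformations. Write $\eta=\eta_1(0)=\|h\|$ and $\theta=\theta_1(0)$. Objects associated with $\check h$ carry a check.

Let $G$ be the kernel of $(k^2-\partial_xr^{-1}\partial_x)^{-1}$. Point evaluations are continuous on the form domain, so the spectral theorem gives
\begin{equation}
p_1(0,y)=\frac1{2\pi i}\int_\Gamma e^{\lambda/2}G(0,y)\,d\lambda,\qquad\lambda=k^2.
\label{eq:cont}
\end{equation}
Here $\Gamma$ is the boundary of $\{|\lambda|\ge1,\ |\arg\lambda|\le2\pi/3\}$, oriented upwards. On $\Gamma$ we have $|e^{\lambda/2}|\les e^{-\kappa^2/4}$, so powers of $\kappa$ are harmless.

The function $G(0,\cdot)$ is continuous. It is a multiple of $U$ on the right half-line and of $\check U(-\,\cdot)$ on the left one, and its flux jumps by $-1$ at the origin. Hence $kG(0,0)\big(Z(0)^{-1}+\check Z(0)^{-1}\big)=1$, and
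\begin{equation}
G(0,y)=\frac{\check Z(0)Z(y)}{k\big(\check Z(0)+Z(0)\big)}\,\frac{J(y)}{J(0)}.
\label{eq:G}
\end{equation}

We first derive an a priori bound. By \eqref{eq:en}, we have $|\check Z(0)+Z(0)|\ge\Re\check Z(0)\ge\frac12|\check Z(0)|$ and
\[
|Z(y)|^2\frac{|J(y)|^2}{|J(0)|^2}\le2|Z(y)||Z(0)|\frac{\cE(y)}{\cE(0)}.
\]
Lemmas~\ref{l:ric} and~\ref{l:dec} now show that, for $\eta\le\eta_0(L)$,
\begin{equation}
|G(0,y)|\les\kappa\br y^{1-L}.
\label{eq:apriori}
\end{equation}

Next we expand. Let $\beta=\check\zeta(0)$, $\gamma=\zeta(0)$ and $I=k\int_0^y\zeta\,dx$. By \eqref{eq:ric}, formula \eqref{eq:G} reads
\begin{equation}
G(0,y)=\frac{e^{-ky}}{2k}\,\Phi,\qquad\Phi=\Big(1+\frac{\beta-\gamma}{2+\beta+\gamma}\Big)\big(1+\zeta(y)\big)e^{-I}.
\label{eq:Phi}
\end{equation}
Put $S=\eta\kappa^3\br y^3$. By Lemma~\ref{l:ric}, each $X\in\{\beta,\gamma,\zeta(y),I\}$ has an expansion
\[
X=\sum_{1\le n<N}X_n+O(S^N),\qquad X_n=O(S^n),
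\]
with $X_n$ homogeneous of degree $n$ in $h$. The function $\Phi$ is analytic in these four variables near the origin. We insert the expansions in its Taylor series and let $G^{(n)}$ be the resulting term of degree $n$ in $G(0,y)$. Then $|G^{(n)}|\les S^ne^{-y/2}$. This bound uses only the definition of the $\zeta_n$, so it holds whenever $\|h\|<\infty$. We define $p^{(n)}_1[h](0,y)$ by \eqref{eq:cont} with $G^{(n)}$ in place of $G$, and obtain $|p_1^{(n)}|\les\eta^n\br y^{-M}$.

Let $c>0$ be small, depending on $N$. If $S\le c$, Taylor's formula gives
\[
\Big|G(0,y)-\sum_{n<N}G^{(n)}\Big|\les S^Ne^{-y/2}.
\]
If $S>c$, then $|G^{(n)}|\les S^Ne^{-y/2}$ for $n<N$, and $|G(0,y)|\les S^N\kappa\br y^{1-L}$ by \eqref{eq:apriori}. With $L=M+3N+1$, we find in both cases
\[
\Big|G(0,y)-\sum_{n<N}G^{(n)}\Big|\les\eta^N\kappa^{3N+1}\br y^{-M}.
\]
Integration over $\Gamma$ proves \eqref{eq:exp}.

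We now identify the first two terms. Clearly $G^{(0)}=e^{-ky}/2k$. From $d\zeta_1=-k\,dh+2k\zeta_1dx$ we get
\begin{equation}
2I_1=\zeta_1(y)-\gamma_1+kh(y).
\label{eq:I1}
\end{equation}
Therefore
\[
\begin{aligned}
G^{(1)}&=\frac{e^{-ky}}{4k}\big(\beta_1+\zeta_1(y)-kh(y)\big)\\
&=-\frac12e^{-ky}h(y)+\int_0^\infty\frac k2e^{-k(y+2s)}\big(h(y+s)-h(-s)\big)ds.
\end{aligned}
\]
By \eqref{eq:lap}, the integral \eqref{eq:cont} sends $e^{-ky}/2k$, $-\frac12e^{-ky}$ and $\frac k2e^{-ky}$ to $q_1(y)$, $q_1'(y)$ and $q_1''(y)$. This gives $p_1^{(0)}=q_1$ and \eqref{eq:p1}.

It remains to prove \eqref{eq:ref}. Let $P$ denote any factor of the form $C(\kappa\br y)^C$. By \eqref{eq:z1},
\[
|\zeta_1(x)|\les\kappa|h(x)|+\kappa^2\br x^3\theta.
\]
Hence $|\beta_1|+|\gamma_1|+|I_1|\le P\theta$ and $|\zeta_1(y)|\le P(\theta+|h(y)|)$, which gives the first bound. In $\zeta_2=Q(\zeta_1^2)$ we estimate one factor as above and the other by $|\zeta_1(x)|\les\eta\kappa\br x$. It follows that $|X_2|\le P\eta\theta$ for all four variables. Since $\Phi$ is affine in $\zeta(y)$, the square $\zeta_1(y)^2$ does not occur in $G^{(2)}$. Every other product of two first order terms is at most $P\eta\theta$. So $|G^{(2)}|\le P\eta\theta e^{-y/2}$, and the second bound follows. \qed

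\section{Weak convergence}
\label{s:wc}

From now on $p_t$, $\eta_t$ and $\theta_t$ refer to $h=h_\eps$. Constants may depend on $f$, on the law of $\tilde a$, on the bound in \eqref{eq:adm} and on the compact sets under consideration. Set
\[
\cN(w)=\int_\R\br z^{-3}|w(z)|dz+\int_\R|w|\,d|f|.
\]
If $\delta_\eps$ is admissible, then $\E\{\cN(\W_\eps)\}\les1$. Combining this with Lemma~\ref{l:max}, we have
\begin{equation}
\cN(\W_\eps)=O_\P(1),\qquad\|h_\eps\|=O_\P(\delta_\eps^{1/2}).
\label{eq:size}
\end{equation}
The second bound does not make $\|h_\eps\|^2$ negligible compared with $\delta_\eps$. This is why we expand to second order and use \eqref{eq:ref}.

\subsection{Positive times}

We prove parts (i) and (ii) of Theorem~\ref{t:main}, and the first assertion of (iii).

For $t\in[t_0,t_1]$ and $y$ in the support of $f$, we have $\eta_t(y)\les\|h_\eps\|$. Also $\int\theta_t\,d|f|\les\cN(h_\eps)$. The kernels $p_t$, $p_t^{(0)}$ and $p_t^{(1)}$ are symmetric, so we may apply Theorem~\ref{t:det} with $N=3$ at the base point $y$ and integrate against $f(dy)$. When $\|h_\eps\|$ is small enough, this gives
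\[
\br x^M|v_\eps(t,x)-\cL\W_\eps(t,x)|\les\|h_\eps\|\,\cN(\W_\eps)+\delta_\eps^{-1}\|h_\eps\|^3
\]
for all $t\in[t_0,t_1]$ and $x\in\R$. By \eqref{eq:size}, part (i) follows.

Any linear combination of values and averages of $\cL w$ has the form $\int w\,d\pi$, for a signed measure $\pi$ with $\int\br z\,d|\pi|<\infty$. So part (ii) follows from (i), Lemma~\ref{l:int} and the Cram\'er--Wold device.

For (iii), formula \eqref{eq:p1} shows that
\[
|\cL w(t,x)|\les\br x^{-4}\big(|w(x)|+\cN(w)\big),\qquad t\in[t_0,t_1].
\]
Let $[-L,L]$ contain the support of $f$, and let $\chi_L:\R\to[0,1]$ be continuous, compactly supported and equal to one on $[-L,L]$. The map $w\mapsto\cL(\chi_Lw)$ is continuous from $\cC(\R)$ to $\cX$. Hence $\cL(\chi_L\W_\eps)\Rightarrow\cL(\chi_L\W)$. The norms of $\cL((1-\chi_L)\W_\eps)(t,\cdot)$ in $L^1(\R)$ and in $L^\infty(-L,L)$ are bounded, uniformly for $t\in[t_0,t_1]$, by a constant times
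\[
\int_{|z|>L}\br z^{-3}|\W_\eps(z)|dz.
\]
This has expectation $O(1/L)$ uniformly in $\eps$, and the same holds for $\W$ by Fatou's lemma. Letting $L\to\infty$ gives $\cL\W_\eps\Rightarrow\cL\W$ in $\cX$. By (i), $v_\eps$ has the same limit.

\subsection{The initial layer}

Let $f$ be Lipschitz. To finish the proof of (iii), it suffices to show that for all $L,c>0$,
\begin{equation}
\lim_{T\to0}\limsup_{\eps\to0}\P\Big(\sup_{t\le T,\,|x|\le L}|v_\eps(t,x)|>c\Big)=0.
\label{eq:layer}
\end{equation}
Let $\eta_0$ be small enough for Lemma~\ref{l:mom} and for Theorem~\ref{t:det} with $N=3$, $M=4$. For $T\le1$ define
\[
m_T(x)=\sup_{|y-x|\le1}\frac{|h_\eps(y)-h_\eps(x)|}{\br{(y-x)/\sqrt T}},
\]
which is nondecreasing in $T$. We claim that if $\eta_T(x)\le\eta_0$, then
\begin{equation}
\sup_{t\le T}|u_\eps(t,x)-u_{\hom}(t,x)|\les m_T(x)+T\theta_1(x)+\eta_1(x)^3.
\label{eq:claim}
\end{equation}

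We start from
\[
(u_\eps-u_{\hom})(t,x)=\int_\R\big(p_t(x,y)-q_t(y-x)\big)\big(f(y)-f(x)\big)dy.
\]
Suppose first that $\eta_t(x)\le\eta_0$. By \eqref{eq:exp} and \eqref{eq:ref}, the integral is bounded by a constant times $\sqrt t\,(\theta_t(x)+\eta_t(x)^3)$. We separate $|y-x|\le1$ from $|y-x|>1$ in the definitions of $\theta_t$ and $\eta_t$, and find
\[
\sqrt t\,\theta_t(x)\le2m_T(x)+8t\,\theta_1(x),\qquad\eta_t(x)\le\max\{t^{-1/2}m_T(x),2\eta_1(x)\}.
\]
Since $\eta_t(x)\le1$, the second inequality gives
\begin{equation}
\sqrt t\,\eta_t(x)^3\le m_T(x)+8\eta_1(x)^3.
\label{eq:cube}
\end{equation}
This proves the claim for such $t$.

If $\eta_t(x)>\eta_0$, then by continuity there is $s\in(t,T]$ with $\eta_s(x)=\eta_0$. By Lemma~\ref{l:mom},
\[
|u_\eps(t,x)-u_{\hom}(t,x)|\les\sqrt s=\eta_0^{-3}\sqrt s\,\eta_s(x)^3,
\]
and \eqref{eq:cube} at time $s$ finishes the proof of \eqref{eq:claim}.

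For fixed $T$, \eqref{eq:size} shows that $\sup_{|x|\le L}\eta_T(x)\le\eta_0$ with probability tending to one. Divide \eqref{eq:claim} by $\delta_\eps$ and take the supremum over $|x|\le L$. The last term tends to zero in probability. The first two are bounded by a constant times
\[
\sup_{\substack{|x|,|y|\le L+1\\|x-y|\le T^{1/4}}}|\W_\eps(x)-\W_\eps(y)|+T^{1/4}\Big(\sup_{|x|\le L+1}|\W_\eps(x)|+\cN(\W_\eps)\Big).
\]
Now \eqref{eq:layer} follows from the tightness of $\W_\eps$.

\subsection{The converse}

We prove (iv) by recovering $\W_\eps$ from $v_\eps$. Let
\[
A_\eps(x)=\int_1^2u_\eps(t,x)dt,\qquad H_\eps(x)=2\int_{-\infty}^x\big(u_\eps(2,y)-u_\eps(1,y)\big)dy,
\]
and define $A_0,H_0$ in the same way from $u_{\hom}$. Put $r_\eps=1+h_\eps'$. By the equation, $A_\eps'/r_\eps-H_\eps$ is constant. The constant is zero, because $H_\eps(-\infty)=0$, $\int r_\eps^{-1}|A_\eps'|^2<\infty$ and $\int_{-\infty}^0r_\eps=\infty$. Thus $A_\eps'=(1+h_\eps')H_\eps$ and $A_0'=H_0$.

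The functions $Y_\eps=(A_\eps-A_0)/\delta_\eps$ and $D_\eps=(H_\eps-H_0)/\delta_\eps$ therefore satisfy $Y_\eps'=D_\eps+H_\eps\W_\eps'$. On any interval where $H_\eps$ has no zero,
\begin{equation}
\W_\eps(y)-\W_\eps(x)=\Big[\frac{Y_\eps}{H_\eps}\Big]_x^y+\int_x^y\Big(\frac{Y_\eps H_\eps'}{H_\eps^2}-\frac{D_\eps}{H_\eps}\Big)dz.
\label{eq:inv}
\end{equation}
The pair $(Y_\eps,D_\eps)$ is the image of $v_\eps$ under a fixed continuous linear map $\cX\to\cC(\R)\times\cC^1(\R)$, so it converges in law. In particular $H_\eps=H_0+\delta_\eps D_\eps\to H_0$ in $\cC^1(\R)$, in probability.

The function $H_0=f*\int_1^2q_t'\,dt$ is real analytic, and its Fourier transform shows that it is not identically zero. So its zeros are isolated. By \eqref{eq:inv}, the increments of $\W_\eps$ on finitely many compact intervals free of these zeros converge jointly in law, in the uniform topology.

Since $\W_\eps(0)=0$ and the increments are stationary, tightness of the increments on one interval implies tightness in $\cC(\R)$ along every sequence $\eps\to0$. A continuous path vanishing at the origin is a measurable function of its increments on the intervals that avoid a given locally finite set. Hence all limit points have the same law. This finishes the proof of Theorem~\ref{t:main}. \qed

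\subsection{Proof of Theorem~\ref{t:rate}}

The increments $\tilde\phi(i+1)-\tilde\phi(i)$ form an i.i.d.\ sequence along even $i$, and another along odd $i$. Doob's inequality for these two sequences, together with $\E\{(\int_0^1|\tilde V|)^4\}<\infty$, gives $\E\{\sup_{|x|\le L}|\tilde\phi(x)|^4\}\les L^2$ for $L\ge1$. Summing over dyadic scales, we obtain
\begin{equation}
\E\{\|h_\eps\|^4\}\les\eps^2.
\label{eq:four}
\end{equation}

Let $u^{(n)}[h]=\int p_t^{(n)}[h](x,y)f(y)dy$. Then
\begin{equation}
\Big|u_\eps(t,x)-\sum_{n<N}u^{(n)}[h_\eps]\Big|\les\|h_\eps\|^N.
\label{eq:glob}
\end{equation}
For small $\|h_\eps\|$ this follows from \eqref{eq:exp}. Otherwise it follows from $|u_\eps|\le\sup|f|$ and $|u^{(n)}[h]|\les\|h\|^n$.

\smallskip
\emph{The rate.} By \eqref{eq:four} and \eqref{eq:glob}, $\E\{|v_\eps(t,x)-\cL\W_\eps(t,x)|\}\les\sqrt\eps$. Write $K=K(t,x,\cdot)$. By the first line of \eqref{eq:K}, this function is bounded, has bounded variation and has Gaussian tails. We have
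\[
\cL\W_\eps(t,x)=\sum_{i\in\Z}\xi_i,\qquad\xi_i=\sqrt\eps\int_i^{i+1}K(\eps z)\tilde V(z)dz.
\]
Since $R$ is bounded and supported in $[-1,1]$, the variance of this sum is
\[
\varsigma_\eps^2=\int_\R R(y)\int_\R K(z)K(z+\eps y)\,dz\,dy=\varsigma^2+O(\eps).
\]
If $\varsigma=0$, this already proves \eqref{eq:rate}. Otherwise we use Stein's bound for local dependence \cite[Section 3.2]{Ross}: if the $\xi_i$ are centered and each is independent of $(\xi_j)_{|j-i|\ge2}$, then
\[
d_W\Big(\varsigma_\eps^{-1}\sum_i\xi_i,\,N(0,1)\Big)\le C\varsigma_\eps^{-3}\sum_i\E\{|\xi_i|^3\}+C\varsigma_\eps^{-2}\Big(\sum_i\E\{\xi_i^4\}\Big)^{1/2}.
\]
The bound passes from finite sums to our series by truncation. As $\sum_i\E\{|\xi_i|^p\}\les\eps^{p/2-1}$ for $p=3,4$, we obtain \eqref{eq:rate}.

\smallskip
\emph{The mean.} The linear term is centered, so \eqref{eq:glob} with $N=3$ gives
\[
\E\{u_\eps(t,x)\}-u_{\hom}(t,x)=\eps\,\E\{u^{(2)}[\W_\eps]\}+O(\eps^{3/2}).
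\]
By construction, $u^{(2)}[w]$ is the integral of $w(z)w(z')$ against a fixed measure whose total variation integrates $\br z\br{z'}$. The covariance of $\W_\eps$ converges pointwise to that of $\sigma B$ and is bounded by $C\br z\br{z'}$. Therefore $\E\{u^{(2)}[\W_\eps]\}\to\E\{u^{(2)}[\sigma B]\}$.

To compute the limit, take $h=\sigma B$ and $y\ge0$, and rewrite \eqref{eq:Phi} as
\[
G(0,y)=-\frac1{2k^2}\partial_y\big(e^{-ky}\Psi\big),\qquad\Psi=\Big(1+\frac{\beta-\gamma}{2+\beta+\gamma}\Big)e^{-I}.
\]
This identity holds degree by degree, since $\partial_yI_n=k\zeta_n(y)$. The quadratic part of $\Psi$ is
\[
\Psi_2=\frac{\beta_2-\gamma_2}2-\frac{\beta_1^2-\gamma_1^2}4-I_2+\frac12I_1^2+\frac12(\gamma_1-\beta_1)I_1.
\]
The first two terms are centered by symmetry, and $\beta_1$ is centered and independent of $I_1$. With $b=\sigma^2k/4$, \eqref{eq:z1} gives $\E\{\zeta_1(z)\zeta_1(z')\}=be^{-2k|z-z'|}$, and hence $\E\{\zeta_2\}=-b/2$. It follows that
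\[
\begin{gathered}
-\E\{I_2\}=\frac{bky}2,\qquad\frac12\E\{I_1^2\}=\frac{bky}2-\frac b4(1-e^{-2ky}),\\
\frac12\E\{\gamma_1I_1\}=\frac b4(1-e^{-2ky}).
\end{gathered}
\]
Thus $\E\{\Psi_2\}=bky$ and $\E\{G^{(2)}\}=-\frac{\sigma^2}8\partial_y(ye^{-ky})$. By \eqref{eq:cont}, reflection and Brownian scaling,
\[
\E\{p^{(2)}_t[\sigma B](x,x+y)\}=\frac{\sigma^2}4\partial_y\big(|y|q_t'(y)\big).
\]
This proves \eqref{eq:bias}. The optimality of \eqref{eq:rate} follows because $d_W$ dominates the difference of the means.

\smallskip
\emph{The iterated logarithm.} The partial sums of a centered, stationary, $1$-dependent sequence with four moments and asymptotic variance $\sigma^2>0$ can be coupled with a Brownian motion so that they equal $\sigma B(n)+o(\sqrt n)$ almost surely \cite{PS}. We apply this to the increments of $\tilde\phi$ on $[1,\infty)$ and on $(-\infty,0]$, which are independent. Since $\int_i^{i+1}|\tilde V|=o(|i|^{1/2})$ almost surely, we get $\tilde\phi(x)=\sigma B(x)+o(|x|^{1/2})$ as $|x|\to\infty$. Hence
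\[
\|h_\eps-\sigma\eps B(\cdot/\eps)\|=o(\sqrt\eps).
\]
By Strassen's theorem \cite{Str}, the family $\eps B(\cdot/\eps)/\sqrt{2\eps\log\log(1/\eps)}$ is almost surely relatively compact in $\cC(\R)$ as $\eps\to0$, with limit set $\{w:w(0)=0,\ \int|w'|^2\le1\}$. By the scalar law of the iterated logarithm, the family is bounded by $C(\omega)\br x^{2/3}$ for small $\eps$. So the same statement holds in the norm $\|\cdot\|$.

The functional $w\mapsto\cL w(t,x)$ is continuous for this norm, and its extreme values on the limit set are $\pm\|K\|_{L^2}$. The remainder in \eqref{eq:glob} with $N=2$ is $O(\eps\log\log(1/\eps))$. This proves \eqref{eq:lil}. \qed

\section{Discussion}
\label{s:dis}

\subsection{Examples}

\emph{Independent layers.} Let $\tilde a(x)=a_{\lfloor x+\xi\rfloor}$, where the $a_i$ are positive and i.i.d.\ with $\E\{a_0^{-1}\}<\infty$, and $\xi$ is independent and uniform on $[0,1]$. Centered i.i.d.\ sums converge in law at the scale $\sqrt n$ only if the variance is finite. So, for $f\ne0$, parts (iii) and (iv) of Theorem~\ref{t:main} give
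\[
\eps^{-1/2}(u_\eps-u_{\hom})\text{ converges in law in }\cX\quad\Longleftrightarrow\quad\E\{a_0^{-2}\}<\infty.
\]

\emph{Stable noise.} In the same model, suppose that $\P(a_0^{-1}>s)\sim cs^{-\alpha}$ with $1<\alpha<2$, and take $\delta_\eps=\eps^{1-1/\alpha}$. The finite dimensional distributions of $\W_\eps$ converge to those of a centered $\alpha$-stable L\'evy process with positive jumps. The variables in \eqref{eq:adm} are bounded in $L^p$ for $p<\alpha$. Part (ii) then gives convergence to \eqref{eq:spde} with stable noise. By part (iv), this cannot be improved to convergence in $\cX$.

\emph{Long range correlations.} Let $\tilde V$ be a square integrable function, of Hermite rank $m$, of a stationary Gaussian process with covariance asymptotic to $c|x|^{-\nu}$, where $0<m\nu<1$. Then $\delta_\eps=\eps^{m\nu/2}$ is admissible, and $\W_\eps$ converges in $\cC(\R)$ to a Hermite process of order $m$ \cite{Taq}. Part (iii) gives the parabolic counterpart of the results of \cite{BGMP,GB,LNZH}.

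\subsection{The Bouchaud trap model}\label{s:trap}

Exchanging the roles of $U$ and $J$ exchanges the scale function and the speed measure, so Section~\ref{s:err} applies to a second model. Let $(\tau_i)_{i\in\Z}$ be positive and i.i.d.\ with mean one. Consider the walk $X$ on $\Z$ that starts at $0$ and jumps from $i$ to each neighbor at rate $1/(2\tau_i)$. Let $\mathsf p_t(j)$ be the quenched probability that $X_t=j$, divided by $\tau_j$. For fixed $0<t_0<t_1$ and $L>0$, set
\[
\Delta_\eps=\sup_{t\in[t_0,t_1],\,|y|\le L}\big|\eps^{-1}\mathsf p_{t/\eps^2}(\lfloor y/\eps\rfloor)-q_t(y)\big|.
\]
For Pareto traps of index $\alpha>2$, Andres, Croydon and Kumagai \cite[Theorem 1.7]{ACK} proved that $\Delta_{1/n}=o(n^{-\nu})$ almost surely for $\nu<\frac{\alpha-2}{15(2\alpha-1)}$. They asked for the optimal rate, and for the case $1<\alpha\le2$. Oishi \cite{Oi} improved their upper bound and extended it to $\alpha>1$. The exact rates are as follows.

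\begin{prop}
(i) If $0<\mathrm{Var}(\tau_0)<\infty$, then almost surely
\[
0<\limsup_{\eps\to0}\frac{\Delta_\eps}{\sqrt{\eps\log\log(1/\eps)}}<\infty.
\]

(ii) If $\P(\tau_0>s)\sim cs^{-\alpha}$ with $1<\alpha\le2$, then $\eps^{-\nu}\Delta_\eps\to0$ almost surely if and only if $\nu<1-1/\alpha$.
\end{prop}

\begin{proof}
Let $\mu=\eps\sum_i\tau_i\delta_{\eps i}$, and let $h$ be the right-continuous primitive of $\mu-dx$ with $h(0)=0$. We claim that if $\eta=\|h\|\le\frac14$, then
\begin{equation}
\eps^{-1}\mathsf p_{t/\eps^2}(y/\eps)=q_t(y)+\frac12\int_\R q_t'(|z|+|z-y|)dh(z)+O(\eta^2)
\label{eq:trap}
\end{equation}
for $t=1$ and $y\in\eps\Z\cap[0,L]$, with a constant depending only on $L$. By scaling and reflection, \eqref{eq:trap} then holds uniformly for $t\in[t_0,t_1]$ and $y\in\eps\Z\cap[-L,L]$, once $\eta$ is small.

The left side of \eqref{eq:trap} is given by \eqref{eq:cont}, with $G(0,y)$ replaced by the finite energy solution $\tilde G(y)$ of $k^2\tilde G\mu-\tilde G''=\delta_0$. Let $m=\mu(\{0\})\le\eta$. We apply Section~\ref{s:err} on both open half-lines, with $2\eta$ in place of $\eta$ on the left one. Matching at the origin gives
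\[
\tilde G(y)=\frac{J(y)/J(0)}{k\big(Z(0)+\check Z(0)+km\big)}=\frac{e^{-ky}}{2k}\,\frac{2e^{-I}}{2+\beta+\gamma+km}.
\]
By \eqref{eq:z1} and \eqref{eq:I1}, the linear term of this expression is
\[
-\frac{e^{-ky}}{4k}\big(\beta_1+km+kh(y)+\zeta_1(y)\big)=-\frac14\int_\R e^{-k(|z|+|z-y|)}dh(z).
\]
If $S=\eta\kappa^3\br y^3$ is small, the remainder is $O(S^2)$ by Lemma~\ref{l:ric} and Taylor's formula. Otherwise the same bound holds because $|\tilde G|\les1$ on $[0,L]$. To see this, note that the form is uniformly coercive, and that $\mu((0,1])\ge\frac12$ makes point evaluations on $[0,L]$ uniformly bounded in the energy norm. Integration over $\Gamma$ proves \eqref{eq:trap}.

The linear term in \eqref{eq:trap} is $O(\eta)$, so $\Delta_\eps\les\eta+\eps$. In case (i), Strassen's theorem for i.i.d.\ sums with finite variance \cite{Str} applies in the norm $\|\cdot\|$, as in the proof of \eqref{eq:lil}. It shows that $\eta=O(\sqrt{\eps\log\log(1/\eps)})$. It also shows that the linear term at $(t,y)=(t_0,0)$, a nonzero continuous functional of $h$, reaches this order along a sequence.

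In case (ii), the Marcinkiewicz--Zygmund law gives $\eta=o(\eps^\nu)$ almost surely for every $\nu<1-1/\alpha$. At $y=0$ the linear term equals
\[
\frac\eps2\sum_iq_t'(2\eps|i|)(\tau_i-1)+O(\eps).
\]
Divided by $\eps^{1-1/\alpha}$, or by $\sqrt{\eps\log(1/\eps)}$ if $\alpha=2$, it converges to a nondegenerate stable law. The remainder $O(\eta^2)$ is negligible at this scale. So no $\nu\ge1-1/\alpha$ is possible.
\end{proof}

\appendix
\section{Technical lemmas}
\label{s:lem}

\begin{lem}[Uniform bound on the corrector]\label{l:max}
If $\delta_\eps$ is admissible, then $\P(\|h_\eps\|>4s)\les\delta_\eps s^{-2}$ for $0<s\le1$.
\end{lem}

\begin{proof}
Let $m=\lceil1/s\rceil$ and $0\le j<m$. The increments of $n\mapsto h_\eps(n+j/m)$ form a stationary sequence with $L^1$ norm $O(\delta_\eps)$. By the maximal ergodic theorem and Markov's inequality, outside an event of probability $O(\delta_\eps/s)$ we have $|h_\eps(n+j/m)|\le s\br n$ for all $n\in\Z$. A union bound over $j$ gives this for all $j$, outside an event of probability $O(\delta_\eps/s^2)$.

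The function $x+h_\eps(x)$ is increasing. So if $x$ lies between consecutive points $x_-<x_+$ of $m^{-1}\Z$, then
\[
h_\eps(x_-)-s\le h_\eps(x)\le h_\eps(x_+)+s.
\]
Hence $|h_\eps(x)|\le4s\br x$ for all $x$, outside the exceptional event.
\end{proof}

\begin{lem}[Mean displacement]\label{l:mom}
There are absolute constants $\eta_0,C>0$ such that $\eta_s(x)\le\eta_0$ implies $\int p_t(x,y)|y-x|dy\le C\sqrt s$ for all $0<t\le s$.
\end{lem}

\begin{proof}
We may take $s=1$ and $x=0$. Let $P_t$ be the semigroup, let $G=\frac12\int_0^\infty e^{-t/2}P_t\,dt$ be the resolvent at $k=1$, and let $F(y)=y+h(y)$. For small $\eta_0$ we have $|y|\le2|F(y)|+1$ and $|F(y)|\le2\br y$. By \eqref{eq:apriori} we also have $G(0,y)\les\br y^{-4}$.

Fix $z$, and put $g=G(z,\cdot)$ and $j=g'/r$. Near each of $\pm\infty$, the function $g$ is a multiple of $G(0,\cdot)$, so $g=O(|y|^{-4})$. Since $j'=g-\delta_z$, the flux $j$ has limits at $\pm\infty$. They vanish because $\int rj^2<\infty$, and so $j=O(|y|^{-3})$. Integrating $(jF-g)'=gF-F(z)\delta_z$ gives $GF(z)=F(z)$.

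Consequently $|F|\le G|F|$. For $t\le1$ we conclude that
\[
P_t|F|(0)\le P_tG|F|(0)\le e^{1/2}G|F|(0)\le C.\qedhere
\]
\end{proof}

The last lemma is a version of a result of Cremers and Kadelka \cite{CK}.

\begin{lem}[Convergence of integrals]\label{l:int}
Under the assumptions of Theorem~\ref{t:main}(ii), $\int\W_\eps\,d\pi\Rightarrow\int\W\,d\pi$ for every signed measure $\pi$ with $\int\br z\,d|\pi|<\infty$.
\end{lem}

\begin{proof}
We may assume that $\rho=\br z|\pi|$ is a probability measure. Then $\int\W_\eps d\pi=\int Y_\eps d\rho$, where $Y_\eps(z)=\pm\W_\eps(z)/\br z$ and the sign is that of $\pi$. The family $\{Y_\eps(z)\}_{\eps,z}$ is uniformly integrable, since by stationarity $|Y_\eps(z)|$ is bounded by an average of variables distributed as those in \eqref{eq:adm}. The same is then true of the limit process.

Let $z_1,\dots,z_n$ be independent samples from $\rho$, independent of everything else. Truncating at a level $A$, we get
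\[
\E\Big\{\Big|\int Y_\eps d\rho-\frac1n\sum_{i=1}^nY_\eps(z_i)\Big|\Big\}\le\frac A{\sqrt n}+2\sup_{\eps,z}\E\{|Y_\eps(z)|1_{|Y_\eps(z)|>A}\},
\]
and likewise for the limit. For fixed $n$ the empirical average converges in law, by conditioning on the $z_i$. We let $\eps\to0$, then $n\to\infty$, and then $A\to\infty$.
\end{proof}

\end{document}
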